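\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title[Multi-bubble extinction by relative entropy]{Multi-bubble extinction for the critical fast diffusion equation: a proof by relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a smooth bounded domain $\Omega\subset\R^n$, $n\ge3$, the equation $\partial_\tau w=\Delta w^{\frac{n-2}{n+2}}$ with zero boundary values has solutions which concentrate at $k$ prescribed points and vanish at time $T$ with
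$$\|w(\cdot,\tau)\|_{L^\infty(\Omega)}=\gamma_0(T-\tau)^{\frac{n+2}{4}}|\log(T-\tau)|^{\frac{n+2}{2(n-2)}}(1+o(1)),$$
provided a matrix built from the Green's function is positive definite. Sire, Wei and Zheng proved this by parabolic gluing. We give a short proof based on one relative entropy identity and Brouwer's theorem. It also shows that the relative error tends to zero uniformly up to the boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout this paper $n\ge 3$ and $\Omega\subset\R^n$ is a bounded domain with smooth boundary. Our subject is the Cauchy--Dirichlet problem
\begin{equation}\label{e:fde}
\begin{cases}
\partial_\tau w=\Delta w^m&\text{in }\Omega\times(0,\infty),\\
w=0&\text{on }\partial\Omega\times(0,\infty),\\
w(\cdot,0)=w_0\ge0&\text{in }\Omega,
\end{cases}
\end{equation}
in the fast diffusion range $0<m<1$. Bounded solutions vanish identically after a finite time $T$, and the way they do so depends on the position of $m$ relative to $m_s=\frac{n-2}{n+2}$.

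For $m>m_s$ the solution approaches a separable one. This goes back to Berryman and Holland \cite{BH}. Convergence in relative error and sharp rates can be found in \cite{BGV,BF,CMS}. For $m=m_s$ there may be no separable solution, and concentration takes its place. Galaktionov and King \cite{GK} found a logarithmically corrected extinction rate for radial solutions in a ball by matched asymptotics. Sire, Wei and Zheng \cite{SWZ} constructed solutions with this rate in general domains, concentrating at several prescribed points. Later Jin and Xiong \cite{JX3}, relying on their regularity and compactness theory \cite{JX1,JX2}, classified the solutions below the two-bubble energy level. Gradient inequalities near several bubbles are proved in \cite{JXZ}. Our purpose is to give an elementary proof of the theorem of \cite{SWZ}.

Put $p=\frac{n+2}{n-2}$, $\alpha_n=(n(n-2))^{\frac{n-2}{4}}$ and
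$$
U_{\mu,\xi}(x)=\alpha_n\Big(\frac{\mu}{\mu^2+|x-\xi|^2}\Big)^{\frac{n-2}{2}},\qquad U=U_{1,0},
$$
so that $-\Delta U_{\mu,\xi}=U_{\mu,\xi}^p$. For $y\in\Omega$, denote by $H(\cdot,y)$ the harmonic function in $\Omega$ with boundary values $\alpha_n|\cdot-y|^{2-n}$, and set $G(x,y)=\alpha_n|x-y|^{2-n}-H(x,y)$. To distinct points $q_1,\dots,q_k\in\Omega$ we attach the symmetric matrix $\cG$ with entries
\begin{equation}\label{e:matrix}
\cG_{jj}=H(q_j,q_j),\qquad \cG_{ij}=-G(q_i,q_j)\quad(i\ne j).
\end{equation}

\begin{theorem}\label{t:1}
Let $m=m_s$, $T>0$, $k\ge1$, and let $q_1,\dots,q_k\in\Omega$ be distinct points for which $\cG$ is positive definite. Then \eqref{e:fde} has a solution with extinction time $T$ of the form
$$
w^m(x,\tau)=\Big(\frac{4(T-\tau)}{n+2}\Big)^{\frac{n-2}{4}}\Big[\sum_{j=1}^k\Big(U_{\tilde\mu_j,q_j}(x)-\tilde\mu_j^{\frac{n-2}{2}}H(x,q_j)\Big)+\tilde\varphi(x,\tau)\Big].
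$$
The functions $\tilde\mu_j(\tau)$ are smooth, and there are constants $\tilde\beta_j,\sigma,C>0$ such that, as $\tau\to T^-$,
$$
\tilde\mu_j=\tilde\beta_j\Big(\log\frac{T}{T-\tau}\Big)^{-\frac1{n-2}}(1+o(1)),\qquad
|\tilde\varphi|\le C\Big(\log\frac{T}{T-\tau}\Big)^{-\sigma}\sum_{j=1}^kU_{\tilde\mu_j,q_j}\ \text{ in }\Omega.
$$
In particular $\tilde\varphi\to0$ uniformly away from $q_1,\dots,q_k$, and for some $\gamma_0>0$
\begin{equation}\label{e:rate}
\|w(\cdot,\tau)\|_{L^\infty(\Omega)}=\gamma_0(T-\tau)^{\frac{n+2}{4}}|\log(T-\tau)|^{\frac{n+2}{2(n-2)}}(1+o(1)).
\end{equation}
\end{theorem}

For $m=m_s$ and any $T>0$, the change of variables
\begin{equation}\label{e:change}
w^m(x,\tau)=\Big(\frac{4(T-\tau)}{n+2}\Big)^{\frac{n-2}{4}}u(x,t),\qquad t=\frac{n+2}{4}\log\frac{T}{T-\tau},
\end{equation}
turns \eqref{e:fde} for $0<\tau<T$ into the Yamabe flow
\begin{equation}\label{e:flow}
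\partial_tu^p=\Delta u+u^p\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
for $0<t<\infty$. We shall deduce Theorem \ref{t:1} from its counterpart for this flow.

\begin{theorem}\label{t:2}
Let $q_1,\dots,q_k$ be as in Theorem \ref{t:1}. Then \eqref{e:flow} has a positive solution for $t\ge0$, with initial datum in $C^\infty(\overline\Omega)$, of the form
$$
u(x,t)=\sum_{j=1}^k\Big(U_{\mu_j,q_j}(x)-\mu_j^{\frac{n-2}{2}}H(x,q_j)\Big)+\varphi(x,t).
$$
The functions $\mu_j(t)$ are smooth, and there are constants $\beta_j,\sigma,C>0$ such that, as $t\to\infty$,
$$
\mu_j=\beta_jt^{-\frac1{n-2}}(1+o(1)),\qquad |\varphi|\le Ct^{-\sigma}\sum_{j=1}^kU_{\mu_j,q_j}\ \text{ in }\Omega.
$$
\end{theorem}

The proof in \cite{SWZ} follows the inner--outer gluing method of \cite{CdPM,DdPW}. It corrects the ansatz, builds two linear theories for degenerate parabolic operators in weighted spaces, and couples them to the parameter equations through nested fixed point arguments.

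We solve no linearized equation. We start the flow exactly at a sum $z$ of bubbles, and measure its distance from such sums by the relative entropy
$$
\cE=\int_\Omega\Big(\frac{p}{p+1}u^{p+1}-u^pz+\frac1{p+1}z^{p+1}\Big)dx.
$$
The parameters of $z$ are moved so that $\cE$ stays stationary with respect to them. Then $\partial_tz$ drops out of $\dot\cE$, and a spectral gap gives $\cE=o(1/t)$. The parameter equations have main terms of size $1/t$, and their nonlinear terms are bounded by $\cE$ itself. So the argument closes with no pointwise or gradient bound on $u-z$, and Brouwer's theorem selects the initial amplitudes and centres. The same entropy identity, restricted to level sets of $u/z$, then gives the pointwise estimate. All dimensions are treated at once. Apart from textbook tools, we use only the basic existence theory for \eqref{e:fde} and the spectrum of the round sphere.

Several ingredients come from earlier work. The entropy, relative to a fixed stationary solution, is the one used by Bonforte and Figalli \cite{BF} for $m>m_s$, where it also controls the relative error. Choosing the best matching profile by means of a relative entropy is an idea of Dolbeault and Toscani \cite{DT}, who applied it to Barenblatt solutions. The closest construction is that of Chen, Kim and Musso \cite{CKM} for ancient Yamabe flows on the sphere. They modulate the amplitudes, impose orthogonality on $u^p-z^p$ as we do, and conclude by shooting; their remainder is estimated in $\dot H^1$ through the energy. Topological shooting of this kind is standard; see for instance \cite{CMM,KM}. The expansions of projected bubbles are in the style of Rey \cite{Rey}, and the level set iteration is that of De Giorgi and Stampacchia \cite{St}.

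\begin{remark}
Theorems \ref{t:1} and \ref{t:2} contain Theorems 1 and 2 of \cite{SWZ}. Those allow centres $\xi_j=q_j+o(\mu_j)$ and require only that the remainder tend to zero uniformly away from the $q_j$. The factor $(\frac4{n+2})^{\frac{n-2}4}$ does not appear in the arXiv version of \cite{SWZ}. It is needed for our bound on $\tilde\varphi$, but does not affect the weaker requirement, since the sum itself tends to zero away from the $q_j$. We do not discuss the stability of these solutions, which is the subject of a remark in \cite{SWZ}.
\end{remark}

Section \ref{s:2} introduces the approximate solution and the entropy identity. In Section \ref{s:3} we find a solution whose entropy remains small for all time. Section \ref{s:4} contains the pointwise estimate and the proofs of the theorems.

\section{The approximate solution and the entropy scheme}\label{s:2}

Constants $c,C>0$, and those implicit in $\lesssim$, $\asymp$, $O(\cdot)$ and in the word ``large'', depend only on $n$, $\Omega$ and $q_1,\dots,q_k$. Integrals are over $\Omega$ unless indicated, and $\|\cdot\|_s$ is the norm of $L^s(\Omega)$. We write
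$$
\ve=\ve(t)=t^{-\frac1{n-2}},\qquad\text{so that } t^{-1}\le\ve\ \text{ for }t\ge1.
$$

\subsection{The approximate solution}
Fix $r>0$ so small that the closed balls $\overline{B_{2r}(q_j)}$ are disjoint and contained in $\Omega$, and that $4H(\cdot,q_j)\le\alpha_n(3r)^{2-n}$ in $\Omega$. Let $B_j=B_r(q_j)$, and fix $\chi_j\in C_c^\infty(B_{2r}(q_j))$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $B_j$. For parameters $\theta=(a_j,\xi_j,\mu_j)_{j=1}^k$ with $|a_j|<1$, $\xi_j\in\R^n$ and $\mu_j>0$, put $U_j=U_{\mu_j,\xi_j}$ and
$$
z=z_\theta=\sum_{j=1}^k(1+a_j)V_j,\qquad -\Delta V_j=\chi_jU_j^p\ \text{ in }\Omega,\quad V_j=0\ \text{ on }\partial\Omega.
$$
The function $z$ is smooth in $(x,\theta)$ up to $\partial\Omega$ and positive in $\Omega$. Its error is
$$S=\Delta z+z^p.$$
We differentiate in the parameters by means of the vector fields
$$
D_{j0}=\partial_{a_j},\qquad D_{jl}=\mu_j\partial_{\xi_{jl}}\quad(1\le l\le n),\qquad D_{j,n+1}=\mu_j\partial_{\mu_j},
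$$
and $D,D'$ stand for any of them. Set $Z_{j0}=U_j$ and $Z_{jl}=D_{jl}U_j$ for $l\ge1$. Then $Z_{jl}=\mu_j^{-\frac{n-2}2}Z_l(\frac{x-\xi_j}{\mu_j})$, where
$$
Z_0=U,\qquad Z_l=-\partial_lU\quad(1\le l\le n),\qquad Z_{n+1}=-\tfrac{n-2}{2}U-y\cdot\nabla U.
$$
The $Z_l$ are mutually orthogonal in $L^2(\R^n,U^{p-1}dy)$. Let
$$
c_l=p\int_{\R^n}U^{p-1}Z_l^2,\qquad \kappa_l=\frac p{c_l}\int_{\R^n}U^{p-1}Z_l.
$$
Clearly $\kappa_0>0$ and $\kappa_1=\dots=\kappa_n=0$. Differentiating $\int_{\R^n}U_{\mu,0}^p=\mu^{\frac{n-2}2}\int_{\R^n}U^p$ at $\mu=1$ shows that $\kappa_{n+1}>0$.

Because $\cG$ is positive definite, the function
$$
I(b)=\frac{(n-2)\kappa_{n+1}}{4}\,b\cdot\cG b-\frac12\sum_{j=1}^k\log b_j,\qquad b\in(0,\infty)^k,
$$
is uniformly convex and has compact sublevel sets. Let $b^*$ be its minimum point and $J=I-I(b^*)$. Uniform convexity gives
\begin{equation}\label{e:convex}
|b-b^*|^2\lesssim J(b)\lesssim|\nabla J(b)|^2.
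\end{equation}
Define the constant $K$ by
\begin{equation}\label{e:K}
\frac{4K}{n+2}=1+\kappa_0\max\big\{|b_j(\cG b)_j|:\ J(b)\le1,\ 1\le j\le k\big\}.
\end{equation}
We call $\theta$ \emph{admissible at time $t$} if, for all $j$ and $1\le l\le n$,
\begin{equation}\label{e:adm}
|a_j|\le\frac Kt,\qquad|\xi_{jl}-q_{jl}|\le\ve,\qquad J(b)\le1,\qquad\text{where } b_j=t^{\frac12}\mu_j^{\frac{n-2}{2}}.
\end{equation}

\begin{lemma}\label{l:z}
If $t$ is large and $\theta$ is admissible at time $t$, then
\begin{gather}
|Dz|+|D'Dz|\lesssim z,\qquad|\Delta z|\lesssim z^p,\qquad\int z^{p+1}\lesssim1,\qquad\int z^{p-1}\lesssim\ve,\label{e:z}\\
V_j=U_j-\mu_j^{\frac{n-2}2}H(\cdot,q_j)+O(\ve t^{-\frac12}),\label{e:V}\\
|S|+\big|D_{jl}S-(p-1)\delta_{l0}\,z^{p-1}D_{jl}z\big|\lesssim t^{-\frac12}z^{p-1},\label{e:S}\\
p\int z^{p-1}D_{jl}z\,D_{ih}z=c_l\delta_{ij}\delta_{lh}+O(t^{-1}),\label{e:gram}\\
\frac1{c_l}\int S\,D_{jl}z=\frac{4\delta_{l0}}{n+2}\,a_j-\frac{\kappa_l}{t}\,b_j(\cG b)_j+O\Big(\frac\ve t\Big).\label{e:proj}
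\end{gather}
\end{lemma}

\begin{proof}
Put $\rho_j=\ve+|x-\xi_j|$. By \eqref{e:adm} we have $\mu_j\asymp\ve$, $U_j\asymp t^{-1/2}\rho_j^{2-n}$ and $|a_j|U_j\lesssim t^{-1/2}$.

\emph{Proof of \eqref{e:z} and \eqref{e:V}.} The explicit formula gives $|DU_j|+|D'DU_j|\lesssim U_j$, and hence the same bound with $U_j^p$ in place of $U_j$. By the maximum principle, $|DV_j|+|D'DV_j|\lesssim V_j\le U_j$. This gives the first and third bounds in \eqref{e:z}. The fourth follows from
$$
\int U_j^{p-1}\lesssim\int_0^{\operatorname{diam}\Omega}\frac{\ve^2s^{n-1}}{(\ve+s)^4}\,ds\lesssim\int_0^\infty\frac{\ve^2s^2}{(\ve+s)^4}\,ds\lesssim\ve.
$$
The function $V_j-U_j+\mu_j^{(n-2)/2}H(\cdot,q_j)$ has Laplacian $(1-\chi_j)U_j^p=O(\ve^2t^{-1/2})$ and boundary values $O(\ve t^{-1/2})$, so the maximum principle gives \eqref{e:V}. In the same way, $D(V_j-U_j)=O(t^{-1/2})$. By \eqref{e:V} and the choice of $r$, we have $V_j\ge\frac12U_j$ on $B_{2r}(q_j)$. Hence $\chi_jU_j^p\lesssim z^p$ and $|\Delta z|\lesssim z^p$.

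These facts also show that $z\lesssim t^{-1/2}$ outside $\bigcup_jB_j$, that
\begin{equation}\label{e:inner}
z\asymp U_j\quad\text{and}\quad|z-U_j|\lesssim t^{-\frac12}\lesssim\rho_jU_j\qquad\text{in }B_j,
\end{equation}
and that, in all of $\Omega$,
\begin{equation}\label{e:Dz}
\begin{aligned}
D_{jl}z&=\one_{B_j}Z_{jl}+O(t^{-\frac12}),\\
z^{p-1}D_{jl}z&=\one_{B_j}U_j^{p-1}Z_{jl}+O(t^{-\frac12}z^{p-1}).
\end{aligned}
\end{equation}

\emph{Proof of \eqref{e:S}.} Outside $\bigcup_jB_j$ we have $|S|\lesssim z^p\lesssim t^{-1/2}z^{p-1}$. In $B_j$ we have $S=z^p-(1+a_j)U_j^p$, and \eqref{e:inner} gives the same bound. Next,
$$
-\Delta D_{j0}z=\chi_jU_j^{p-1}Z_{j0},\qquad-\Delta D_{jl}z=p(1+a_j)\chi_jU_j^{p-1}Z_{jl}\quad(l\ge1).
$$
By \eqref{e:Dz}, these equal $z^{p-1}D_{j0}z$ and $pz^{p-1}D_{jl}z$ respectively, up to $O(t^{-1/2}z^{p-1})$. Since $DS=\Delta Dz+pz^{p-1}Dz$, we obtain \eqref{e:S}.

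\emph{Proof of \eqref{e:gram}.} By scaling,
\begin{equation}\label{e:int}
\int_{\R^n}U_j^p\lesssim t^{-\frac12},\qquad\int_{\R^n}\rho_jU_j^p+\int_{\R^n\setminus B_j}(U_j^p+U_j^{p+1})\lesssim\ve t^{-\frac12}.
\end{equation}
By \eqref{e:Dz}, the integrand in \eqref{e:gram} is $\delta_{ij}\one_{B_j}U_j^{p-1}Z_{jl}Z_{jh}+O(t^{-1/2}z^p)$. It remains to use the first bound in \eqref{e:int}, the bound $\int_{\R^n\setminus B_j}U_j^{p+1}\lesssim\ve^n\le t^{-1}$, and the orthogonality of the $Z_l$.

\emph{Proof of \eqref{e:proj}.} In $B_j$, \eqref{e:V} gives $V_i=t^{-1/2}(b_iG(q_j,q_i)+O(\rho_j))$ for $i\ne j$, and $V_j=U_j-t^{-1/2}(b_jH(q_j,q_j)+O(\rho_j))$. Thus
$$
z-U_j=a_jU_j-t^{-\frac12}(\cG b)_j+O(t^{-\frac12}\rho_j)\qquad\text{in }B_j.
$$
By \eqref{e:inner}, $U_j^{p-2}(z-U_j)^2\lesssim t^{-1/2}\rho_jU_j^{p-1}$. Taylor's formula therefore yields
$$
S=(p-1)a_jU_j^p-p\,t^{-\frac12}(\cG b)_jU_j^{p-1}+O(t^{-\frac12}\rho_jU_j^{p-1})\qquad\text{in }B_j.
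$$
By \eqref{e:S} and \eqref{e:Dz}, replacing $D_{jl}z$ by $\one_{B_j}Z_{jl}$ in \eqref{e:proj} costs $O(t^{-1}\int z^{p-1})=O(\ve/t)$. We insert the expansion of $S$ and extend the integrals to $\R^n$; by \eqref{e:int} the errors are again $O(\ve/t)$. The result follows from
$$
p\int_{\R^n}U_j^pZ_{jl}=c_l\delta_{l0},\qquad p\int_{\R^n}U_j^{p-1}Z_{jl}=c_l\kappa_lb_jt^{-\frac12},\qquad\frac{p-1}p=\frac4{n+2}.\qedhere
$$
\end{proof}

\subsection{The entropy scheme}
We recall the basic theory of \eqref{e:fde}; see \cite[Chapters 5 and 8]{V}, where general filtration equations are treated. If $w_0^m\in C^\infty(\overline\Omega)$ is nonnegative and vanishes on $\partial\Omega$, there is a unique bounded weak solution $w\ge0$, defined for all $\tau\ge0$. It satisfies
$$
w^m\in L^\infty(0,\infty;H^1_0(\Omega)),\qquad\partial_\tau w\in L^2(\Omega\times(0,\infty)),
$$
and the $L^1$ distance between two such solutions does not increase. (The two displayed properties come from the usual approximation by classical solutions $v^p$, with the initial and boundary values of $v$ raised by a small constant. These are uniformly bounded and satisfy $\frac{d}{d\tau}\int|\nabla v|^2=-2p\int v^{p-1}v_\tau^2$.)

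Let $t_0$ be large and let $\theta^0$ be admissible at time $t_0$. By \eqref{e:change} and a translation in time, \eqref{e:flow} has a solution $u\ge0$ for $t\ge t_0$ with
$$u(\cdot,t_0)=z_{\theta^0}.$$
On bounded time intervals, $u$ is bounded in $L^\infty\cap H_0^1$ and $\partial_tu^p$ is square integrable. The map $(t,\theta^0)\mapsto u^p(\cdot,t)\in L^1(\Omega)$ is continuous, and hence so is $(t,\theta^0)\mapsto u(\cdot,t)\in L^p(\Omega)$.

For numbers $u,\zeta\ge0$ define
$$
e(u,\zeta)=\frac p{p+1}u^{p+1}-u^p\zeta+\frac1{p+1}\zeta^{p+1},\qquad N(u,\zeta)=u^p-\zeta^p-p\zeta^{p-1}(u-\zeta).
$$
With $\bar p=\min\{p,2\}>1$, we have
\begin{gather}
e\asymp\zeta^{p-1}(u-\zeta)^2+|u-\zeta|^{p+1},\label{e:e}\\
\zeta|N|\lesssim e,\qquad|N|\lesssim\zeta^{p-\bar p}|u-\zeta|^{\bar p}+|u-\zeta|^p.\label{e:N}
\end{gather}
Indeed, by homogeneity we may take $\zeta=1$. Then $e=\int_1^u(u^p-s^p)\,ds>0$ for $u\ne1$, and it suffices to compare the two sides as $u\to1$ and as $u\to\infty$.

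\begin{lemma}\label{l:entropy}
Let $\zeta\ge0$ be a $C^1$ function of $t$ with values in $C^2(\overline\Omega)$, vanishing on $\partial\Omega$. Let $A=A(t)$ be one of the sets $\Omega$, $\{u>\zeta\}$, $\{u<\zeta\}$, and let $\psi=(u-\zeta)\one_A$. Then $\int_Ae(u,\zeta)$ is locally absolutely continuous in $t$, and for almost every $t$
\begin{equation}\label{e:entropy}
\frac d{dt}\int_Ae(u,\zeta)=-\int|\nabla\psi|^2+\int(\Delta\zeta+\zeta^p)\psi+\int_A(u^p-\zeta^p)(\psi-\partial_t\zeta).
\end{equation}
\end{lemma}

\begin{proof}
As a function of $(u^p,\zeta)$, $e$ is $C^1$ with partial derivatives $u-\zeta$ and $-(u^p-\zeta^p)$. These vanish, together with $e$, where $u=\zeta$. So $e\one_{\{u>\zeta\}}$ and $e\one_{\{u<\zeta\}}$ are $C^1$ as well. By the chain rule the derivative equals $\int\psi\,\partial_tu^p-\int_A(u^p-\zeta^p)\partial_t\zeta$. Now test \eqref{e:flow} with $\psi\in H^1_0(\Omega)$, noting that $\int\nabla u\cdot\nabla\psi=\int|\nabla\psi|^2-\int\psi\Delta\zeta$.
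\end{proof}

We shall combine \eqref{e:entropy} with a comparison for ordinary differential inequalities. If $L\ge0$, $0\le s\le2$ and $t_0\ge4/c$, then
\begin{equation}\label{e:gronwall}
y(t_0)=0,\quad\dot y\le-cy+Lt^{-s}\qquad\Longrightarrow\qquad y\le\frac{2L}{c}\,t^{-s},
\end{equation}
because the last function is a supersolution.

The parameters $\theta(t)$ are chosen so that $z=z_{\theta(t)}$ satisfies
\begin{equation}\label{e:orth}
\int(u^p-z^p)D_{jl}z=0\qquad(1\le j\le k,\ 0\le l\le n+1).
\end{equation}
Write $\partial_tz=\sum\omega_{jl}D_{jl}z$, that is,
$$
\omega_{j0}=\dot a_j,\qquad\omega_{jl}=\dot\xi_{jl}/\mu_j\quad(1\le l\le n),\qquad\omega_{j,n+1}=\dot\mu_j/\mu_j.
$$
With $\theta(t_0)=\theta^0$, \eqref{e:orth} holds at $t_0$. The time derivative of its left-hand side is $(F-M\omega)_{jl}$, where
\begin{align*}
F_{jl}(t,\theta)&=\int\big(u\,\Delta D_{jl}z+u^pD_{jl}z\big),\\
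M_{jl,ih}(t,\theta)&=p\int z^{p-1}D_{jl}z\,D_{ih}z-\int(u^p-z^p)D_{ih}D_{jl}z.
\end{align*}
We therefore \emph{define} $\theta(t)$ as the maximal solution of the system of ODEs
\begin{equation}\label{e:ode}
M(t,\theta)\,\omega=F(t,\theta),\qquad\theta(t_0)=\theta^0,
\end{equation}
in the open set where $M$ is invertible. This set contains $(t_0,\theta^0)$ by \eqref{e:gram}. The functions $M$, $F$ and their first $\theta$-derivatives are continuous in $(t,\theta,\theta^0)$; the factor $z^{p-1}$ causes no trouble at $\partial\Omega$, since $Dz=O(z)$ locally uniformly in $\theta$. So $\theta(t)$ is unique, is $C^1$, depends continuously on $\theta^0$, and satisfies \eqref{e:orth}. From now on
$$
z=z_{\theta(t)},\qquad\phi=u-z,\qquad N=N(u,z),\qquad\cE(t)=\int e(u,z).
$$

\section{The reduced problem}\label{s:3}

\subsection{Linear theory}
All that we need is a spectral gap. Stereographic projection turns $-\Delta f=\Lambda U^{p-1}f$, $f\in\dot H^1(\R^n)$, into the eigenvalue problem for the Laplacian on $\mathbb S^n$. The first three eigenvalues are $1$, $p$ and $\frac{n+4}np$, and the first two eigenspaces are spanned by $Z_0$ and by $Z_1,\dots,Z_{n+1}$; see \cite{BE,Rey}. After scaling, this gives for all $f\in\dot H^1(\R^n)$
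\begin{equation}\label{e:sphere}
p\int_{\R^n}U_j^{p-1}f^2\le\frac n{n+4}\int_{\R^n}|\nabla f|^2+C\sum_{l=0}^{n+1}\Big(\int_{\R^n}U_j^{p-1}Z_{jl}f\Big)^2.
\end{equation}

\begin{lemma}\label{l:gap}
If $t$ is large and $\theta$ is admissible at time $t$, then for all $f\in H_0^1(\Omega)$
$$
p\int z^{p-1}f^2\le\frac{n+2}{n+4}\int|\nabla f|^2+C\sum_{j,l}\Big(\int z^{p-1}f\,D_{jl}z\Big)^2.
$$
\end{lemma}

\begin{proof}
Take $\eta_j\in C_c^\infty(B_j)$ with $0\le\eta_j\le1$ and $\eta_j=1$ near $q_j$. The supports are disjoint, so
$$
\Big(\sum_j\|\nabla(\eta_jf)\|_2^2\Big)^{1/2}\le\|\nabla f\|_2+\sum_j\|\nabla\eta_j\|_n\|f\|_{p+1}.
$$
Logarithmic cut-offs make $\|\nabla\eta_j\|_n$ as small as we wish. By the Sobolev inequality we can thus fix the $\eta_j$ so that $\sum_j\|\nabla(\eta_jf)\|_2^2\le\frac{n+1}n\|\nabla f\|_2^2$ for all $f$. By \eqref{e:inner} and \eqref{e:Dz},
$$
\Big|z^{p-1}-\sum_j\eta_j^2U_j^{p-1}\Big|\lesssim\sum_j\rho_jU_j^{p-1},\qquad
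\big|z^{p-1}D_{jl}z-\eta_jU_j^{p-1}Z_{jl}\big|\lesssim t^{-\frac12}z^{p-1}.
$$
The first right-hand side is $O(\ve)$ in $L^{n/2}$, since $\rho_jU_j^{p-1}\asymp\ve^2\rho_j^{-3}$. The second is $O(t^{-1/2})$ in $L^{(p+1)/p}$. Apply \eqref{e:sphere} to $\eta_jf$ and sum over $j$. By the H\"older and Sobolev inequalities, we get the claim with $\frac{n+1}{n+4}+O(\ve)$ in place of $\frac{n+2}{n+4}$.
\end{proof}

\subsection{The entropy estimate and the parameter equations}

\begin{prop}\label{p:apriori}
There is $\sigma\in(0,\frac1{2n}]$ with the following property. Let $t_0$ be large, let $b(t_0)=b^*$, and suppose that $\theta(t)$ exists and is admissible for $t_0\le t\le t_1$. Then on this interval $|M^{-1}|\lesssim1$ and
\begin{gather}
\cE\lesssim\frac\ve t,\label{e:E}\\
\omega_{jl}=\frac{4\delta_{l0}}{n+2}\,a_j-\frac{\kappa_l}t\,b_j(\cG b)_j+O\Big(\frac\ve t\Big),\label{e:omega}\\
J(b)\lesssim t^{-2\sigma}.\label{e:J}
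\end{gather}
The constants do not depend on $t_0$, $t_1$ or $\theta^0$.
\end{prop}

\begin{proof}
Condition \eqref{e:orth} can be written as
\begin{equation}\label{e:orth2}
p\int z^{p-1}\phi\,Dz=-\int N\,Dz.
\end{equation}
Also, by the Cauchy--Schwarz inequality, \eqref{e:z} and \eqref{e:e},
\begin{equation}\label{e:CS}
\int t^{-\frac12}z^{p-1}|\phi|\lesssim\Big(\frac\ve t\Big)^{\frac12}\cE^{\frac12}.
\end{equation}

\emph{Proof of \eqref{e:E}.} Apply Lemma \ref{l:entropy} with $\zeta=z$ and $A=\Omega$. The term containing $\partial_tz$ vanishes by \eqref{e:orth}, so
\begin{equation}\label{e:Edot}
\dot\cE=-\int|\nabla\phi|^2+p\int z^{p-1}\phi^2+\int N\phi+\int S\phi.
\end{equation}
Let $\delta>0$ be a small constant, and let $[t_0,t_2]\subset[t_0,t_1]$ be the largest interval on which $\|\phi\|_{p+1}\le\delta$. On it, \eqref{e:e}, \eqref{e:N} and the H\"older and Sobolev inequalities give
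$$
\cE\lesssim\|\nabla\phi\|_2^2,\qquad\|N\|_{\frac{p+1}p}\lesssim\|\phi\|_{p+1}^{\bar p}\lesssim\delta^{\bar p-1}\|\nabla\phi\|_2.
$$
In particular both sides of \eqref{e:orth2} are $O(\delta^{\bar p-1}\|\nabla\phi\|_2)$. By Lemma \ref{l:gap}, we can fix $\delta$ so that the first three terms on the right of \eqref{e:Edot} add up to at most $-\frac1{n+4}\|\nabla\phi\|_2^2$. The last term is bounded by \eqref{e:S} and \eqref{e:CS}. Young's inequality now gives
$$\dot\cE\le-c\,\cE+C\ve/t.$$
Since $\cE(t_0)=0$, \eqref{e:gronwall} proves \eqref{e:E} on $[t_0,t_2]$. As $\|\phi\|_{p+1}^{p+1}\lesssim\cE$ and $t_0$ is large, we have $\|\phi\|_{p+1}\le\delta/2$ there. Hence $t_2=t_1$.

\emph{Proof of \eqref{e:omega}.} Substitute $u=z+\phi$ and $u^p=z^p+pz^{p-1}\phi+N$ in $F$. Since $\int z\,\Delta Dz=\int\Delta z\,Dz$, we find
$$
F_{jl}=\int S\,D_{jl}z+\int\phi\,D_{jl}S+\int N\,D_{jl}z.
$$
The last integral is $O(\cE)$ by \eqref{e:z} and \eqref{e:N}. The middle one is $O(\cE+\ve/t)$ by \eqref{e:S}, \eqref{e:orth2} and \eqref{e:CS}. Thus, by \eqref{e:proj} and \eqref{e:E}, $F_{jl}/c_l$ is given by the right-hand side of \eqref{e:omega}. In particular $F=O(1/t)$. Moreover
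$$
\Big|\int(u^p-z^p)D'Dz\Big|\lesssim\int\big(z^p|\phi|+z|N|\big)\lesssim\cE^{\frac12}+\cE\lesssim\ve.
$$
By \eqref{e:gram}, $M_{jl,ih}=c_l\delta_{ij}\delta_{lh}+O(\ve)$. This bounds $M^{-1}$, and \eqref{e:omega} follows from \eqref{e:ode}.

\emph{Proof of \eqref{e:J}.} By the definition of $b_j$, and \eqref{e:omega} with $l=n+1$,
$$
t\dot b_j=\frac{b_j}2+\frac{n-2}2\,t\,b_j\,\omega_{j,n+1}=-b_j^2\,\partial_jJ(b)+O(\ve).
$$
Since $b$ stays in a compact subset of $(0,\infty)^k$, \eqref{e:convex} gives $t\frac d{dt}J(b)\le-2\sigma J(b)+C\ve$ for some $\sigma\in(0,\frac1{2n}]$. Hence $\frac d{dt}(t^{2\sigma}J(b))\le Ct^{2\sigma-1}\ve$, which is integrable on $[1,\infty)$. As $J(b(t_0))=0$, this proves \eqref{e:J}.
\end{proof}

\subsection{Choice of the initial parameters}

\begin{prop}\label{p:global}
For every large $t_0$ there is $\theta^0$, with $b(t_0)=b^*$, such that $\theta(t)$ exists and is admissible for all $t\ge t_0$.
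\end{prop}

\begin{proof}
Let $X(t)\in\R^{k(n+1)}$ have the coordinates $ta_j/K$ and $(\xi_{jl}-q_{jl})/\ve$. Admissibility means that $J(b)\le1$ and that $X$ lies in the cube $Q=[-1,1]^{k(n+1)}$. Each $X^0\in Q$ determines $\theta^0$ through $X(t_0)=X^0$ and $b(t_0)=b^*$. Let $t^*(X^0)$ be the supremum of the $t_1\ge t_0$ such that $\theta$ exists and is admissible on $[t_0,t_1]$. Suppose that $t^*$ is finite for every $X^0\in Q$.

Up to time $t^*$ the parameters stay in a compact set and $M^{-1}$ is bounded. So the solution of \eqref{e:ode} continues beyond $t^*$. By \eqref{e:J} we have $J(b)\le\frac12$ on $[t_0,t^*]$, and therefore $X(t^*)\in\partial Q$.

Suppose that a coordinate $X_\nu$ equals $\pm1$ at some time $t\in[t_0,t^*]$. By \eqref{e:omega}, \eqref{e:K} and $\kappa_1=\dots=\kappa_n=0$, at that time
\begin{align*}
X_\nu\dot X_\nu&\ge\frac4{n+2}-\frac{\kappa_0|b_j(\cG b)_j|+C\ve}K\ge\frac{1-C\ve}{K}>0&&\text{if }X_\nu=\frac{ta_j}K,\\
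X_\nu\dot X_\nu&\ge\frac1{(n-2)t}-\frac{C\ve}t>0&&\text{if }X_\nu=\frac{\xi_{jl}-q_{jl}}\ve.
\end{align*}
Consequently $X(t)$ lies in the interior of $Q$ for $t_0\le t<t^*$, and outside $Q$ for $t$ slightly larger than $t^*$. Together with $J(b)\le\frac12$ and the continuous dependence on $\theta^0$, this shows that $t^*$ is a continuous function of $X^0$. It also shows that $t^*=t_0$ when $X^0\in\partial Q$. Thus $X^0\mapsto X(t^*(X^0))$ is a continuous retraction of $Q$ onto $\partial Q$, which contradicts Brouwer's theorem.
\end{proof}

\section{The pointwise problem}\label{s:4}

In this section $u$ and $\theta$ are given by Proposition \ref{p:global}, so that \eqref{e:E}--\eqref{e:J} hold for all $t\ge t_0$.

\subsection{Estimate of the relative error}

\begin{prop}\label{p:point}
If $t_0$ is large, then $|u-z|\le2t^{-\frac1{n+2}}z$ in $\Omega\times[t_0,\infty)$.
\end{prop}

\begin{proof}
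Let $\gamma=\frac1{n+2}$, so that $1-2\gamma=n\gamma$. Fix one of the signs $\pm$. For $1\le\lambda\le2$ put
\begin{gather*}
\zeta_\lambda=(1\pm\lambda t^{-\gamma})z,\qquad A_\lambda(t)=\{\pm(u-\zeta_\lambda)>0\},\qquad\psi_\lambda=(u-\zeta_\lambda)\one_{A_\lambda},\\
Y_\lambda(t)=\int_{A_\lambda}e(u,\zeta_\lambda),\qquad\nu_\lambda(t)=\int_{A_\lambda}z^{p+1},\qquad P(\lambda)=\sup_{t\ge t_0}t^{n\gamma}\nu_\lambda(t).
\end{gather*}
The function $P$ is nonincreasing, and we want to show that $P(2)=0$. On $A_1$ we have $|\phi|\ge t^{-\gamma}z$. Hence $t^{-2\gamma}\nu_1\lesssim\cE\lesssim\ve/t$, and
\begin{equation}\label{e:P1}
P(1)\lesssim\ve(t_0).
\end{equation}

We apply Lemma \ref{l:entropy} to $\zeta_\lambda$ and $A_\lambda$. By \eqref{e:z} and \eqref{e:omega},
$$
\zeta_\lambda\asymp z,\qquad|\partial_t\zeta_\lambda|\lesssim z,\qquad|\Delta\zeta_\lambda|\lesssim z^p.
$$
Also $|u^p-\zeta_\lambda^p|\lesssim(z+|\psi_\lambda|)^{p-1}|\psi_\lambda|$ on $A_\lambda$. So the last two integrands in \eqref{e:entropy} are $O(z^p|\psi_\lambda|+|\psi_\lambda|^{p+1})$. The Sobolev and H\"older inequalities give
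$$
\dot Y_\lambda\le-c\|\psi_\lambda\|_{p+1}^2+C\nu_\lambda^{\frac p{p+1}}\|\psi_\lambda\|_{p+1}+C\|\psi_\lambda\|_{p+1}^{p+1}.
$$
Since $|\psi_\lambda|\le|\phi|$, the norm $\|\psi_\lambda\|_{p+1}$ is small by \eqref{e:E}. Thus the last term can be absorbed, and $Y_\lambda\lesssim\|\psi_\lambda\|_{p+1}^2$ by \eqref{e:e}. As $\frac{2p}{p+1}=1+\frac2n$ and $n\gamma(1+\frac2n)=1$, Young's inequality yields
$$
\dot Y_\lambda\le-cY_\lambda+C\nu_\lambda^{1+\frac2n}\le-cY_\lambda+CP(\lambda)^{1+\frac2n}t^{-1}.
$$
At time $t_0$ we have $u=z$, so $Y_\lambda(t_0)=0$. By \eqref{e:gronwall}, $Y_\lambda\lesssim P(\lambda)^{1+2/n}t^{-1}$.

If $\lambda<\lambda'\le2$, then $|\psi_\lambda|\ge(\lambda'-\lambda)t^{-\gamma}z$ on $A_{\lambda'}$. Hence $Y_\lambda\gtrsim(\lambda'-\lambda)^2t^{-2\gamma}\nu_{\lambda'}$ by \eqref{e:e}. Comparing the two bounds on $Y_\lambda$, we get
$$
P(\lambda')\le C_1(\lambda'-\lambda)^{-2}P(\lambda)^{1+\frac2n},
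$$
with $C_1$ independent of $t_0$. By \eqref{e:P1}, $2^{n+2}C_1P(1)^{2/n}\le1$ when $t_0$ is large. Induction then gives $P(2-2^{-i})\le2^{-ni}P(1)$ for all $i\ge0$. So $P(2)=0$ for both signs, and the claimed inequality holds almost everywhere. In particular $u$ is locally bounded away from zero in $\Omega$. By interior parabolic regularity it is a classical solution, and the inequality holds everywhere.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{t:2}]
Fix a large $t_0$. Put $\beta_j=(b_j^*)^{\frac2{n-2}}$, $\mu_j^*=\beta_jt^{-\frac1{n-2}}$ and $U_j^*=U_{\mu_j^*,q_j}$. By \eqref{e:convex} and \eqref{e:J}, $\mu_j/\mu_j^*=1+O(t^{-\sigma})$. By \eqref{e:adm}, $\xi_j\to q_j$, and by \eqref{e:omega}, $|\dot\xi_j|\lesssim\ve^2/t$. Integrating from $t$ to $\infty$ gives $|\xi_j-q_j|\lesssim\ve^2\lesssim\ve\mu_j$. Since $|D\log U_j|\lesssim1$ and $\ve\le t^{-\sigma}$, it follows that
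$$U_j=(1+O(t^{-\sigma}))\,U_j^*.$$
We combine this with Proposition \ref{p:point} and \eqref{e:V}. As $|a_j|\le K/t$, $\sigma\le\frac1{n+2}$ and $t^{-1/2}\lesssim U_j^*$ in $\Omega$, we obtain
\begin{equation}\label{e:final}
u=\sum_{j=1}^k\Big(U_j^*-(\mu_j^*)^{\frac{n-2}2}H(\cdot,q_j)\Big)+O(t^{-\sigma})\sum_{j=1}^kU_j^*\qquad\text{in }\Omega\times[t_0,\infty).
\end{equation}
The solution $u(x,t+t_0)$, with the smooth scales $\mu_j^*(t+t_0)$, has all the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Given $T>0$, define $w$ for $0\le\tau<T$ by \eqref{e:change}, with $u$ from Theorem \ref{t:2}. Then $w$ is a positive solution of \eqref{e:fde} of the required form, with $\tilde\beta_j=(\frac4{n+2})^{\frac1{n-2}}\beta_j$. By \eqref{e:final},
$$
\|u(\cdot,t)\|_\infty=\frac{\alpha_n}{\min_jb_j^*}\,t^{\frac12}(1+o(1)).
$$
Inserting this in \eqref{e:change} and taking the $p$-th power gives \eqref{e:rate}. In particular $w\to0$ uniformly as $\tau\to T^-$, so $T$ is the extinction time.
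\end{proof}

\end{document}
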